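\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}

\begin{document}

\title[The form spectrum of a flat manifold]{A short computation of the form spectrum of a noncompact flat manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 58J50; Secondary: 53C20}

\keywords{Hodge Laplacian, flat manifolds, essential spectrum, geodesic rays}

\begin{abstract}
We give a short elementary proof of the theorem of Charalambous and Lu that, in every degree, the Hodge Laplacian of a complete noncompact flat manifold has a half-line as its spectrum. A single inequality along a geodesic ray takes the place of the structure theory of discrete Euclidean groups.
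\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n$. Our manifolds are connected, but they need not be orientable. For $0\le k\le n$ the Hodge Laplacian $\Delta$ is a nonnegative self-adjoint operator on the square integrable $k$-forms of $M$. We write $\sigma(k,M)$ for its spectrum and $\lambda_o(k,M)$ for the smallest point of that set. Removing the isolated eigenvalues of finite multiplicity from $\sigma(k,M)$ leaves the essential spectrum $\sigma_{\rm ess}(k,M)$.

The purpose of this article is to give a simple proof of the following result of Charalambous and Lu \cite[Theorem 1.1]{CL}.

\begin{thm}\label{main}
If $M^n$ is complete, noncompact and flat, then for each $0\le k\le n$ there is a number $\alpha\ge0$ such that
\[
\sigma(k,M)=\sigma_{\rm ess}(k,M)=[\alpha,\infty).
\]
\end{thm}

We also recover, in Theorem \ref{precise}, their description of $\alpha$ as an eigenvalue of a specific compact flat manifold.

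The proof in \cite{CL} compares $M=\R^n/\Gamma$ with a covering $Z\times\R^s$, where $Z$ is compact. Most of the work goes into constructing this covering and embedding large pieces of it in $M$. It starts from the structure theorem for discrete Euclidean groups \cite[Theorem 3.2.8]{Wolf}, and it requires four auxiliary subgroups, a generic point for a finite extension of a torus, and a compactness argument with several cases. We are not aware of another proof. The later article \cite{CL2} uses collapsing theory to treat the essential spectrum of asymptotically flat manifolds, and it quotes Theorem \ref{main} from \cite{CL}.

We keep from \cite{CL} the plan of comparing $M$ with a product covering, by carrying test forms in both directions. The simplification comes from two observations. First, it is enough to split off one line, because the spectrum of $N\times\R$ is a half-line whether or not $N$ is compact. Second, any ray in $M$ provides a suitable covering $N\times\R$: its group consists of the elements of $\Gamma$ whose linear part fixes the direction of the ray. The splitting and the embedding of large sets both follow from the inequality of Lemma \ref{ray}. As a result, the proof of Theorem \ref{main} uses no structure theorem for $\Gamma$, and neither the soul theorem nor the splitting theorem. Bieberbach's first theorem appears only afterwards, when we identify our compact manifold with that of \cite{CL}.

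The individual tools have precedents. Lemma \ref{ray} is a Euclidean instance of the use of half-spaces attached to rays by Cheeger and Gromoll \cite{CG}; for deck transformations, compare Sormani \cite[Lemma 14]{Sor}. It is a familiar principle that limits at infinity in nonnegative curvature split off a line (see \cite{MT}). Proposition \ref{up}, the counterpart of \cite[Proposition 4.2]{CL}, is a special case of known results on amenable coverings, due to Brooks \cite{Br2} and Ballmann, Matthiesen and Polymerakis \cite{BMP} for functions, and to Polymerakis \cite{Pol} for bundles. We prove it directly, with an exponential weight as in \cite{Br1} and a sum over fibers as in \cite[Section 4]{BMP}. None of the results mentioned in this paragraph is assumed below.

\section{The Spectrum of a Product with a Line}\label{S2}

On a complete manifold $X$, the Laplacian is essentially self-adjoint on smooth forms of compact support \cite{Str}. We use two standard consequences, in which $\|\cdot\|$ is the $L^2$ norm. The first is Weyl's criterion: $\lambda\in\sigma(k,X)$ if and only if for every $\eps>0$ there is a smooth compactly supported $k$-form $\omega$ with
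\begin{equation}\label{weyl}
\|\Delta\omega-\lambda\omega\|<\eps\|\omega\|.
\end{equation}
The second is the Rayleigh principle. If $X$ is flat, then $\Delta=\n^*\n$, and therefore
\begin{equation}\label{rayleigh}
\sqrt{\lambda_o(k,X)}=\inf_{\omega\neq0}\frac{\|\n\omega\|}{\|\omega\|}.
\end{equation}
The infimum is taken over smooth compactly supported $k$-forms. By cutting off and mollifying, it does not change if we admit all locally Lipschitz $k$-forms with $\omega,\n\omega\in L^2$.

We set $\lambda_o(\ell,X)=\infty$ when $\ell<0$ or $\ell>\dim X$. A point counts as a compact flat manifold, with $\lambda_o=0$ in degree zero.

\begin{lem}\label{product}
Let $N$ be a complete manifold of dimension $n-1$, and let $0\le k\le n$. Then
\[
\sigma(k,N\times\R)=[\alpha,\infty),\qquad
\alpha=\min\{\lambda_o(k-1,N),\,\lambda_o(k,N)\}.
\]
\end{lem}

\begin{proof}
Let $H\neq0$ be the direct sum of the spaces of $L^2$ forms of degrees $k$ and $k-1$ on $N$. The decomposition $\omega=\omega_1+dt\wedge\omega_2$ identifies the $L^2$ $k$-forms on $N\times\R$ with $H\otimes L^2(\R)$, and
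\[
\Delta=\Delta_N\otimes1+1\otimes(-d^2/dt^2).
\]
The spectrum of such a sum of self-adjoint operators is the closure of the sum of their spectra \cite[Theorem VIII.33]{RS}. Here the first spectrum has minimum $\alpha$ and the second is $[0,\infty)$.
\end{proof}

The constant $\alpha$ can be positive for a flat manifold.

\begin{example}\label{klein}
A flat Klein bottle $K$ carries no nonzero harmonic $2$-form. Hence $\sigma(3,K\times\R)$ begins at $\lambda_o(2,K)>0$. For an orientable example, see \cite[Section 2]{CL}.
\end{example}

\section{A Noncompact Flat Manifold Along a Ray}\label{S3}

From now on $M$ is complete, noncompact and flat. Thus $M=\R^n/\Gamma$ for a group $\Gamma$ of isometries acting freely and properly discontinuously. We write $\gamma=(g,a)$ for the isometry $x\mapsto gx+a$, where $g\in O(n)$ and $a\in\R^n$.

Every point of a complete noncompact manifold is the origin of a ray. We may therefore fix a unit vector $v\in\R^n$ such that the projection $\pi:\R^n\to M$ satisfies
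\[
d\bigl(\pi(0),\pi(tv)\bigr)=t\qquad\text{for all } t\ge0.
\]

\begin{lem}\label{ray}
Every $(g,a)\in\Gamma$ satisfies $\langle v,a\rangle\le0\le\langle gv,a\rangle$.
\end{lem}

\begin{proof}
The points $0$ and $a$ lie over $\pi(0)$, and the points $tv$ and $tgv+a$ lie over $\pi(tv)$. Since $\pi$ does not increase distances,
\[
|tv-a|\ge t\qquad\text{and}\qquad|tgv+a|\ge t.
\]
Square both inequalities, cancel $t^2$, divide by $t$, and let $t\to\infty$.
\end{proof}

Consider the subgroup
\[
\Gamma_v=\{(g,a)\in\Gamma\mid gv=v\}.
\]
For its elements the lemma gives $\langle v,a\rangle=0$. Hence $\Gamma_v$ preserves $v^\perp$ and acts trivially on the second factor of $\R^n=v^\perp\oplus\R v$. The Riemannian covering $X=\R^n/\Gamma_v$ of $M$ is therefore a product,
\begin{equation}\label{split}
X=N\times\R,\qquad N=v^\perp/\Gamma_v,
\end{equation}
where $N$ is a complete flat manifold of dimension $n-1$.

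\begin{thm}\label{embed}
Every bounded open subset $U$ of $X$ admits an injective local isometry into $M$.
\end{thm}

\begin{proof}
Choose $R$ so that every point of $U$ is the class $[x]$ of some $x\in\R^n$ with $|x|<R$. For $\gamma=(g,a)\in\Gamma$, Lemma \ref{ray} gives $\langle gv-v,a\rangle\ge0$. So for $t\ge0$,
\begin{equation}\label{disp}
|\gamma(tv)-tv|^2=|t(gv-v)+a|^2\ge t^2|gv-v|^2+|a|^2.
\end{equation}
Only finitely many elements of $\Gamma$ have $|a|<2R$, and for those among them that lie outside $\Gamma_v$ the right side tends to infinity with $t$. We can thus fix $t$ such that
\[
|\gamma(tv)-tv|\ge2R\qquad\text{for all }\gamma\in\Gamma\setminus\Gamma_v.
\]

The map $[x]\mapsto\pi(x+tv)$ is a translation of $N\times\R$ followed by the covering map, so it is a local isometry. Suppose that $|x|,|y|<R$ and that $\gamma(x+tv)=y+tv$ for some $\gamma=(g,a)\in\Gamma$. Then $|\gamma(tv)-tv|=|y-gx|<2R$. This forces $\gamma\in\Gamma_v$, and consequently $\gamma x=y$ and $[x]=[y]$. The map is therefore injective on $U$.
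\end{proof}

\section{Determination of the Spectrum}\label{S4}

We now compare $M$ with its covering $X=N\times\R$, first by moving test forms down to $M$ and then by lifting them to $X$.

\begin{prop}\label{down}
For $0\le k\le n$ we have $\sigma(k,X)\subset\sigma(k,M)$.
\end{prop}

\begin{proof}
Let $\omega$ be a compactly supported form on $X$ that satisfies \eqref{weyl}. Theorem \ref{embed} identifies a neighborhood of its support, as a Riemannian manifold, with an open subset of $M$. Extending $\omega$ by zero gives a form on $M$ that satisfies \eqref{weyl} with the same $\lambda$ and $\eps$.
\end{proof}

\begin{prop}\label{up}
For $0\le k\le n$ we have $\lambda_o(k,X)\le\lambda_o(k,M)$.
\end{prop}

\begin{proof}
Let $p:X\to M$ be the covering map. Fix $x_0\in X$ and $\eps>0$, and put
\[
f(x)=e^{-\eps d(x_0,x)}\quad(x\in X),\qquad
F(y)=\sum_{p(x)=y}f(x)^2\quad(y\in M).
\]
Then $|\n f|\le\eps f$ almost everywhere. A ball of radius $r$ in $X$ is the image of a Euclidean ball of radius $r$, so its volume is $O(r^n)$. Hence $\int_MF=\int_Xf^2<\infty$. The lifts of a shortest geodesic from $y$ to $y'$ define a bijection between the fibers over these points, which moves each point by at most $d(y,y')$. Therefore
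\[
F(y)\le e^{2\eps d(y,y')}F(y'),
\]
and in particular $F$ is finite, positive and continuous.

Let $\omega$ be a smooth compactly supported $k$-form on $M$ with $\|\omega\|=1$. Let $D$ be the diameter of its support and $m>0$ the minimum of $F$ on the support, so that $m\le F\le e^{2\eps D}m$ there. The locally Lipschitz form $\eta=f\,p^*\omega$ satisfies
\begin{gather*}
m\le\int_MF|\omega|^2=\|\eta\|^2<\infty,\\
\|f\,\n p^*\omega\|^2=\int_MF|\n\omega|^2\le e^{2\eps D}m\,\|\n\omega\|^2.
\end{gather*}
By the product rule,
\[
\|\n\eta\|\le\eps\|\eta\|+\|f\,\n p^*\omega\|
\le\bigl(\eps+e^{\eps D}\|\n\omega\|\bigr)\|\eta\|.
\]
So \eqref{rayleigh} gives $\sqrt{\lambda_o(k,X)}\le\eps+e^{\eps D}\|\n\omega\|$. Let $\eps\to0$, and then take the infimum over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\lambda_o(k,X)$. By \eqref{split}, Lemma \ref{product} and the two propositions,
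\[
[\alpha,\infty)=\sigma(k,X)\subset\sigma(k,M)\subset[\lambda_o(k,M),\infty)\subset[\alpha,\infty).
\]
Hence $\sigma(k,M)=[\alpha,\infty)$. This set has no isolated points, so it is also the essential spectrum.
\end{proof}

Repeating the construction yields the value of $\alpha$. Define
\[
V=\operatorname{span}\{a\mid(I,a)\in\Gamma\},\qquad
\Gamma'=\{(g,a)\in\Gamma\mid g=I\text{ on }V^\perp\},
\]
and let $s=n-\dim V$.

\begin{thm}\label{precise}
The group $\Gamma'$ preserves $V$, and $Z=V/\Gamma'$ is a compact flat manifold of dimension $n-s<n$. For $0\le k\le n$,
\[
\sigma(k,M)=\sigma_{\rm ess}(k,M)=\sigma_{\rm ess}(k,Z\times\R^s)=[\alpha,\infty),
\]
where $\alpha=\min\{\lambda_o(\ell,Z)\mid k-s\le\ell\le k\}$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{main} shows that
\[
\lambda_o(k,M)=\min\{\lambda_o(k-1,N),\,\lambda_o(k,N)\},
\]
and by our convention this holds for every integer $k$. If $N=v^\perp/\Gamma_v$ is noncompact, we apply the same construction to $N$, and so on. The dimension drops by one at each step, so we reach a compact manifold after $r$ steps, with $1\le r\le n$. At that stage we have orthonormal vectors $v_1,\dots,v_r$ such that the group
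\[
G=\{(g,a)\in\Gamma\mid gv_i=v_i\text{ for }1\le i\le r\}
\]
preserves $W=\{v_1,\dots,v_r\}^\perp$, the flat manifold $W/G$ is compact, and
\[
\lambda_o(k,M)=\min\{\lambda_o(\ell,W/G)\mid k-r\le\ell\le k\}.
\]
By $r$ applications of Lemma \ref{product}, the spectrum on $k$-forms of $(W/G)\times\R^r$ is the half-line beginning at this same number.

It remains to show that $W=V$, for then $G=\Gamma'$ and $r=s$. Every translation in $\Gamma$ belongs to $G$ and so preserves $W$, which gives $V\subset W$. Bieberbach's first theorem states that the translations in a discrete cocompact group of isometries of a Euclidean space span that space \cite[Section 3.2]{Wolf}. We apply it to $G$ acting on $W$. An element of $G$ that acts on $W$ as a translation has $g=I$ on both $W$ and $W^\perp$, so it is a translation of $\R^n$. Hence $W\subset V$.
\end{proof}

The group called $\Gamma^{**}$ in \cite{CL} is the group of translations in $\Gamma$. Thus $V$ and $\Gamma'$ are the $V_2$ and $\Gamma_2$ of that paper, and $Z$ is the manifold of \cite[Theorem 4.3]{CL}. The constant is expressed there with the help of Poincar\'e duality, and it agrees with ours when $Z$ is orientable. The formula above also covers the nonorientable case, where duality can fail, as in Example \ref{klein}. Finally, since $\Delta=\n^*\n$ on a flat manifold, both theorems hold for the covariant Laplacian on forms.

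\end{document}
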